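# A short proof of the Lucas–Madden–Schaub–Spivakovsky connectedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a real closed field. Lucas, Madden, Schaub and Spivakovsky proved that finitely many rational linear equations and strict inequalities on the valuations of the coordinates define a connected subset of the positive orthant of $\operatorname{Sper}R[x_1,\dots,x_n]$. We give a short proof that uses only compactness of the real spectrum and Tarski's transfer principle. It needs no blowing up and no induction. It also allows weak inequalities and infinitely many conditions.

## 1. The theorem

Let $R$ be a real closed field and $A=R[x_1,\dots,x_n]$. A point $\delta$ of the real spectrum $\operatorname{Sper}A$ is given by a ring homomorphism $f\mapsto f(\delta)$ from $A$ to an ordered field. Two homomorphisms give the same point if they give every $f\in A$ the same sign. Evaluation of polynomials identifies $R^n$ with a subset of $\operatorname{Sper}A$.

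The *spectral topology* has basic open sets $\{f_1>0,\dots,f_k>0\}$ with $f_j\in A$. Finite Boolean combinations of these sets are called *constructible*. The empty set counts as connected.

Let $A(\delta)$ be the ordered field generated by the image of $A$. As in [3, §3], let $\nu_\delta$ be the valuation of $A(\delta)$ whose valuation ring is the convex hull of that image:

$$
\nu_\delta(y)\ge 0\iff |y|\le f(\delta)\ \text{ for some } f\in A. \tag{1}
$$

We write $\nu_\delta(f)$ for $\nu_\delta(f(\delta))$. The valuation is nonnegative on $A$, and hence zero on $R\setminus\{0\}$.

Let $P=\{x_1>0,\dots,x_n>0\}\subseteq\operatorname{Sper}A$. For $\gamma\in\mathbb Z^n$, the Laurent monomial $x^\gamma$ is defined and positive at each $\delta\in P$, and $\nu_\delta(x^\gamma)=\sum_i\gamma_i\nu_\delta(x_i)$.

**Theorem.** *For arbitrary subsets $\Omega,\Theta\subseteq\mathbb Z^n$, the set*

$$
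S=\{\delta\in P:\ \nu_\delta(x^\omega)>0\ \text{ for all }\omega\in\Omega,\quad \nu_\delta(x^\theta)\ge0\ \text{ for all }\theta\in\Theta\}
$$

*is connected in the spectral topology.*

The main theorem of [3] is Theorem 1.1 there, restated as Theorem 7.1. (We follow the numbering of the arXiv version.) It is the following special case.

**Corollary** (Lucas–Madden–Schaub–Spivakovsky). *Let $\omega_{ij},\theta_{il}\in\mathbb Q$ for $1\le i\le n$, $1\le j\le q$ and $1\le l\le u$. Then*

$$
\Big\{\delta\in P:\ \sum_i\omega_{ij}\nu_\delta(x_i)>0\ \text{ for all }j,\quad \sum_i\theta_{il}\nu_\delta(x_i)=0\ \text{ for all }l\Big\}
$$

*is connected in the spectral topology.*

To deduce it, clear denominators and write each equation as two opposite weak inequalities.

### Previous work

The Corollary was proved in [3] as the first step of a program on the Pierce–Birkhoff conjecture. Lai, Lim and Ren [2] have since given a counterexample to that conjecture, but the Corollary does not depend on it. The sequels [4, Remark 3.4.3] and [5, §5] carry connectedness results of this kind over to excellent regular local rings.

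The simplest earlier proof known to me is the shorter of the two in [3]. It has five stages.

1. Sets given by finitely many monomial inequalities are shown to be connected, by induction on $n$ (Proposition 4.1 and Lemma 4.1).
2. An intersection lemma for compact normal spaces then gives the case with no equations (Lemmas 7.1 and 7.5, Proposition 7.1).
3. The equations are brought to the form $\nu_\delta(x_i)=0$ by sequences of monomial blowings up. This requires solving a special case of Hironaka's game (§§5–6).
4. The coordinates of value zero are removed by projection lemmas (Lemmas 7.2–7.4).
5. The charts are glued, by induction on the number of blowings up (Lemmas 7.6–7.7).

The other proof in [3] replaces stages 1 and 2 by a longer "staircase" argument. Both proofs need stages 3–5.

### What is new

We replace stages 3–5 by one observation, made in the original coordinates. The set $S$ is a union of sets defined by monomial inequalities, and these can be chosen so that each meets one fixed such set. A point of the intersection is given explicitly by $x_i=t^{\nu_\delta(x_i)}$. Stages 1 and 2 are replaced by a single lemma, proved by taking logarithms. The argument gives the extension to weak inequalities and infinite systems at no extra cost.

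Some ingredients are borrowed. The idea of writing $\nu_\delta(x^\omega)>0$ as infinitely many monomial inequalities and then using compactness comes from stage 2 of [3]. Points of the form $(t^{a_1},\dots,t^{a_n})$ are standard and also appear there. The convexity of monomial inequalities in logarithmic coordinates is classical, for instance in geometric programming. No result of [3] is used.

### The two facts we cite

**Compactness** [1, Proposition 7.1.12]. The space $\operatorname{Sper}A$ is compact in the topology generated by the constructible sets. Equivalently, if an intersection of constructible sets lies in a union of constructible sets, then some finite subintersection lies in some finite subunion.

**Tarski's transfer principle** [1, §5.2]. Let $F\subseteq F'$ be real closed fields. A first-order sentence in the language of ordered fields, with parameters in $F$, holds in $F$ if and only if it holds in $F'$. We use two immediate consequences.

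- **(T1)** A constructible set that contains a point $\delta$ also contains a point of $R^n$. (Take $F=R$, and let $F'$ be the real closure of $A(\delta)$.)
- **(T2)** A sentence without parameters holds in $R$ if and only if it holds in $\mathbb R$. (Both fields contain the real algebraic numbers.)

## 2. Monomial sets are connected

Call $C\subseteq P$ a *monomial set* if it is defined in $P$ by a possibly infinite family of inequalities, each of the form

$$
cx^\gamma<1\quad\text{or}\quad cx^\gamma\le1,\qquad c\in R_{>0},\ \gamma\in\mathbb Z^n.
$$

Each such inequality defines a constructible subset of $P$, as one sees by clearing denominators. So a monomial set is an intersection of constructible sets.

**Lemma.** *Every monomial set is connected.*

*Proof.* Say that two sets $U,V$ *split* a set $X$ if $X$ meets both of them and lies in their symmetric difference $U\triangle V$. Suppose that open sets $U,V$ split a monomial set $C$.

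The basic open sets contained in $U$ or in $V$ cover $C$. By compactness, finitely many of them do. We may therefore shrink $U$ and $V$ to finite unions of basic open sets without changing $C\cap U$ or $C\cap V$.

Now $U\triangle V$ is constructible. By compactness again, it contains a set $C'\supseteq C$ defined in $P$ by finitely many of the inequalities defining $C$. Thus $U,V$ split $C'$. By (T1), applied to $C'\cap U$ and $C'\cap V$, they also split $C'\cap R^n$.

The sets $U,V,C'$ are given by finite formulas. Keep the shape of these formulas and all exponents fixed, and regard their finitely many coefficients as variables. Consider the statement

> there are coefficients, with every $c$ positive, for which the sets of $n$-tuples defined by the formulas for $U$ and $V$ split the set defined by the formula for $C'$.

This is a first-order sentence without parameters. It holds in $R$, so by (T2) it holds in $\mathbb R$.

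Over $\mathbb R$, the formulas for $U$ and $V$ define open subsets of $\mathbb R^n$. The substitution $x_i=e^{s_i}$ turns the inequalities for $C'$ into linear ones, $\log c+\gamma\cdot s<0$ or $\log c+\gamma\cdot s\le0$. So the formula for $C'$ defines a set homeomorphic to a convex set. Such a set is connected and cannot be split by open sets, a contradiction. ∎

## 3. Proof of the Theorem

Let $M$ be the set of terms $cx^\mu\in A$ with $c\in R$, $c\ge1$ and $\mu\in\mathbb Z_{\ge0}^n$. At a point $\delta\in P$, every polynomial $f=\sum_\mu c_\mu x^\mu$ is bounded by an element of $M$, because

$$
|f(\delta)|\le\Big(1+\sum_\mu|c_\mu|\Big)\max_\mu x^\mu(\delta),
$$

where $\mu$ runs over the finitely many exponents in the sum. Hence (1) gives, for $\delta\in P$ and $\gamma\in\mathbb Z^n$,

$$
\nu_\delta(x^\gamma)\ge0\iff x^\gamma\le m\ \text{ at }\delta\text{ for some }m\in M. \tag{2}
$$

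Applying (2) to $-\gamma$ and negating both sides gives

$$
\nu_\delta(x^\gamma)>0\iff mx^\gamma<1\ \text{ at }\delta\text{ for all }m\in M. \tag{3}
$$

For a family $\mathbf m=(m_\theta)_{\theta\in\Theta}$ of elements of $M$, let $C(\mathbf m)\subseteq P$ be the monomial set defined by

$$
mx^\omega<1\quad(m\in M,\ \omega\in\Omega),\qquad\qquad x^\theta\le m_\theta\quad(\theta\in\Theta).
$$

By (2) and (3), $S$ is the union of the sets $C(\mathbf m)$. By the Lemma, each of them is connected. Let $\mathbf 1$ be the family with every $m_\theta=1$. We show that **every $\delta\in S$ lies in some $C(\mathbf m)$ that meets $C(\mathbf 1)$.**

Fix $\delta\in S$ and choose $\mathbf m$ with $\delta\in C(\mathbf m)$. If $\nu_\delta(m_\theta)>0$, then $1/m_\theta(\delta)>1$ by (1), so we can replace $m_\theta$ by $1$ and keep $\delta\in C(\mathbf m)$. We may therefore assume that $\nu_\delta(m_\theta)=0$ for all $\theta\in\Theta$.

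Let $\Gamma$ be the value group of $\nu_\delta$. Let $R[t^\Gamma]$ be its group ring, the ring of finite sums $\sum_{g\in\Gamma}c_gt^g$ with $c_g\in R$. Give each nonzero element the sign of the coefficient of its lowest term. This makes $R[t^\Gamma]$ an ordered domain, in which $ct^g<1$ whenever $c\in R$ and $g>0$.

The $R$-algebra homomorphism $x_i\mapsto t^{\nu_\delta(x_i)}$, from $A$ to the fraction field of this domain, defines a point $\delta^*\in P$. For $c\in R_{>0}$ and $\gamma\in\mathbb Z^n$,

$$
(cx^\gamma)(\delta^*)=c\,t^{\nu_\delta(cx^\gamma)}.
$$

Consequently, for all $m\in M$, $\omega\in\Omega$ and $\theta\in\Theta$, the following hold at $\delta^*$:

- $mx^\omega<1$, because $\nu_\delta(mx^\omega)>0$;
- $x^\theta\le1$, because $\nu_\delta(x^\theta)\ge0$ and the coefficient of $x^\theta$ is $1$;
- $1\le m_\theta$, because $\nu_\delta(m_\theta)=0$ and the coefficient of $m_\theta$ is at least $1$.

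Hence $\delta^*\in C(\mathbf m)\cap C(\mathbf 1)$, as required. Every point of $S$ therefore lies in the connected component of $S$ that contains $C(\mathbf 1)$, so $S$ is connected. ∎

## 4. Remarks

These remarks are not needed for the proof.

**Fibers.** Let $a=(a_1,\dots,a_n)$ be a tuple of nonnegative elements of an ordered abelian group. Take $\Omega=\{\gamma\in\mathbb Z^n:\gamma\cdot a>0\}$ and $\Theta=\{\gamma\in\mathbb Z^n:\gamma\cdot a=0\}$. Then $S$ is the set of $\delta\in P$ for which $\nu_\delta(x_i)\mapsto a_i$ extends to an isomorphism between the ordered groups that these elements generate. So the Theorem also contains the "fiber connectedness" result [3, Proposition 7.2], which has a separate proof there.

**One monomial set is not enough.** Let $n=3$ and $S=\{\delta\in P:\nu_\delta(x_3)=0\}$. Order the field $R(T)$ so that $T$ exceeds every element of $R$. The points $(T,T^{-1},T^{-1})$ and $(T^{-1},T,T^{-1})$ have trivial valuation, so both lie in $S$. Any monomial set containing both also contains their geometric mean $(1,1,T^{-1})$, at which $x_3$ has positive valuation. Thus no monomial subset of $S$ contains both points. This is why the proof passes through $\delta^*$ and $C(\mathbf 1)$.

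**An example in [3].** Example 1 at the end of the arXiv version of [3] asserts that, for $n=2$, the set $\{\delta\in P:\nu_\delta(x_1)=0\}$ is disconnected. This would contradict the Theorem. The reason given is that the parts $\nu_\delta(x_2)=0$ and $\nu_\delta(x_2)>0$ are both relatively open, but the second part is not. It contains the point $(1,t)$ with $t$ a positive infinitesimal. Every neighborhood of that point contains $(1,\varepsilon)$ for all sufficiently small $\varepsilon\in R_{>0}$, and these points lie in the first part. The example plays no role in the proofs of [3].
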